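# Transport coefficients across the avoided glass transition: exact asymptotics from Generalized Hydrodynamics with defects

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We determine the viscosity and the long time diffusion coefficient of the wave vector dependent mode coupling model with slowly relaxing defects, in its overdamped form. The result is a theorem, valid along every path to the ideal transition, from the liquid side or the glass side. It covers exponential and stretched defect relaxation, with stretching exponent $\mu$. Let $b$ be the von Schweidler exponent. For $\mu<2b$ both coefficients follow one universal crossover function, and at the critical density the viscosity grows as a fractional power of the defect lifetime. For $\mu=2b$ a logarithm with an explicit amplitude appears. For $\mu>2b$ the ideal and defect relaxation rates add, up to constant factors. Without defects, the theorem proves the critical decay, the superposition principle and the viscosity divergence of ideal mode coupling theory.

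PACS number(s): 64.70P, 05.60, 66.20

## 1 Introduction

In mode coupling theory (MCT), a dense liquid becomes viscous because slow density fluctuations feed back into the memory function [1]. The ideal theory arrests at a critical density. Extended versions contain a cutoff that restores ergodicity [2,3], and a slow defect density can be added to the hydrodynamic variables [4].

Srivastava and Das [5] identified the cutoff with the defect relaxation rate and fitted this rate to light scattering data on colloids. They then computed the longitudinal viscosity and the long time diffusion coefficient numerically. They found an apparent power law with exponent 1.1, which gives way to slower growth at higher density.

The most detailed analytic description of this crossover is the two parameter scaling theory of Götze and Sjögren [3,6] and of Fuchs, Götze, Hildebrand and Latz [7]. It treats a cutoff with a single rate. Like the asymptotic theory of ideal MCT [1], it assumes expansions in successive time windows and matches them. Schematic models with decaying couplings have also been studied [8].

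Rigorous work has established existence, uniqueness, complete monotonicity, the long time limit, and finite relaxation times away from the transition [9,10,11]. Power law relaxation has been obtained for a special schematic model [12]. We know of no proof of the scaling laws for the wave vector dependent equations, even without a cutoff.

Here we give such a proof, with the cutoff included, and carry it through to the transport coefficients. We also allow the defects a broad spectrum of rates, which changes the exponents. For a single rate, the exponents below and the threshold $\lambda=\pi/4$ follow from the formal theory [3,6,7], and what we add is the proof. To our knowledge the laws for stretched defect relaxation are new even at the formal level.

The method combines the complete monotonicity of [9,10] with three standard devices from partial differential equations: barriers, rescaled limits and sliding [13].

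Section 2 defines the model. Section 3 states and proves the results, and Section 4 discusses them.

## 2 Transport Coefficients near the Transition

### 2.1 Longitudinal Viscosity

Wave numbers lie on a finite grid, as in [5]. Products and inequalities of vectors are taken componentwise. We write $\hat u(s)=\int_0^\infty e^{-st}u(t)\,dt$. A function is completely monotone (CM) if it is a positive superposition of exponentials $e^{-xt}$ with $x\ge0$.

The normalized density correlator $\psi_q$ obeys

$$\frac1{\hat\psi_q}=\frac1{\hat\phi_q}+\frac1{\tau_q+\hat m_q},\qquad m_q=m_q[\psi]=\sum_{k,p}\big(V_{qkp}\psi_k\psi_p+W_{qkp}\psi_k\phi_p\big).\tag{1}$$

The bare times $\tau_q>0$ and the vertices $V,W\ge0$ depend smoothly on the distance $\epsilon$ from the critical density. For each $q$, some $V_{qkp}$ is positive at $\epsilon=0$.

The defect correlator is $\phi_q(t)=\varphi_q(\delta t)$, where $\delta\geq 0$ is the defect rate. The function $\varphi_q$ is CM, $\int_0^\infty x\varphi_q\,dx<\infty$, and

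$$1-\varphi_q(x)\sim \frac{d_q\,x^\mu}{\Gamma(1+\mu)}\quad(x\to0),\qquad d_q>0,\quad 0<\mu\le1 .$$

Stretched exponentials are examples. For $\varphi_q=e^{-d_qx}$ we have $\mu=1$ and $1/\hat\phi_q=s+d_q\delta$. Then (1) is the system of equations (2) and (3) of [5] without inertia, as is appropriate for colloids.

The longitudinal viscosity relative to its bare value is

$$\eta_q=1+\hat m_q(0)/\tau_q .$$

The mode coupling part of the macroscopic viscosity is $\eta=\hat m_0(0)$. Here $m_0$ has the form given in (1), with long wavelength vertices that satisfy the same conditions.

### 2.2 Long Time Diffusion

Define the bare and long time diffusion coefficients by $q^2D_s=1/\tau_q$ and $q^2D_L=1/\hat\psi_q(0)$. Then

$$\frac{D_L(q)}{D_s(q)}=\frac1{\eta_q}+\frac{\tau_q}{\hat\phi_q(0)} .$$

Since $\hat\psi\le\hat\phi$, all these coefficients are finite and positive at every density when $\delta>0$.

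### 2.3 The Ideal Transition

Let $F(x)$ be the kernel $m[x]$ at $\phi=1$, evaluated at $\epsilon=0$. Let $V[x,x]$ be its quadratic part. We assume the usual discontinuous liquid to glass transition.

**(A1)** The equation $x/(1-x)=F(x)$ has exactly two solutions with $0\le x<1$, namely $0$ and a vector $f>0$. The spectral radius of $F'(0)$ is below 1.

**(A2)** The matrix $L=\mathrm{diag}(1-f)^{-2}-F'(f)$ has a one dimensional kernel, with right and left null vectors $h,\ell>0$.

**(A3)** Put $g=h^2/(1-f)^3$ and normalize $\ell\cdot g=1$. Then $\lambda=\ell\cdot V[h,h]$ lies in $(1/2,1)$, and $\ell\cdot\partial_\epsilon F(f)>0$.

For example, $F=[(2\lambda-1)x+x^2]/\lambda^2$ satisfies these conditions when its vertices have positive derivatives in $\epsilon$.

The defects enter through the vector

$$H_q=\frac{d_qf_q^2}{(1-f_q)^2}+\sum_{k,p}W_{qkp}f_kd_p .$$

We rescale $\epsilon$ and $\delta$ by constants so that $\ell\cdot\partial_\epsilon F(f)=\ell\cdot H=1$. The exponents $0<a<1/2$ and $0<b<1$ are the usual ones:

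$$\frac{\Gamma(1-a)^2}{\Gamma(1-2a)}=\frac{\Gamma(1+b)^2}{\Gamma(1+2b)}=\lambda,\qquad \gamma=\frac1{2a}+\frac1{2b}.$$

## 3 Results for the Viscosity and the Diffusion Coefficient

We use the Laplace mean and a quadratic form built from it:

$$\langle u\rangle_\theta=\int_0^\infty e^{-x}u(\theta x)\,dx,\qquad Q[G](\theta)=\lambda\langle G^2\rangle_\theta-\langle G\rangle_\theta^2 .$$

Thus $Q[t^{-a}]=Q[t^b]=0$. Write $x_\pm=\max(\pm x,0)$ for a real number $x$.

**Theorem 1.** *At $\epsilon=\delta=0$ there is a time $t_0\in(0,\infty)$ such that $\psi_q(t)-f_q\sim h_q(t_0/t)^a$ as $t\to\infty$.*

Take $t_0$ as the unit of time. Consider states with $\delta>0$, or with $\delta=0$ and $\epsilon<0$. Define $t_*$, $r$ and $z\in[-1,1]$ by

$$t_*^{-2a}+\epsilon_+=(\delta t_*)^\mu+\epsilon_-=r^2,\qquad z=\epsilon/r^2.\tag{2}$$

The first equality determines $t_*$ uniquely.

**Theorem 2.** *The problem*

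$$\frac{\langle\chi\rangle}{1-\langle\chi\rangle}=\langle F(\chi)\rangle,\qquad f-\langle\chi\rangle_\theta\sim h\langle t^b\rangle_\theta\quad(\theta\to0)\tag{3}$$

*has a unique CM solution. The integrals $I_q=\int_0^\infty\chi_q\,dt$ and $I_0=\int_0^\infty F_0(\chi)\,dt$ are finite and positive. As $(\epsilon,\delta)\to(0,0)$ in any manner, the following statements hold.*

*(i) If $\mu<2b$, there is a continuous positive function $B$ on $[-1,1]$, depending only on $\lambda$ and $\mu$, such that with $t_\alpha=t_*[rB(z)]^{-1/b}$,*

$$\psi_q(t_\alpha t)\to\chi_q(t)\quad(t>0),\qquad \eta\sim I_0\,t_\alpha,\qquad \eta_q\sim\frac{D_s(q)}{D_L(q)}\sim\frac{I_q\,t_\alpha}{\tau_q}.\tag{4}$$

*The number $B(-1)$ does not depend on $\mu$. On the line $\delta=0$, (4) holds for every $\lambda\in(1/2,1)$.*

*(ii) If $\mu=2b$, then (4) holds with $t_\alpha=t_*(r\mathcal B)^{-1/b}$, where*

$$\mathcal B^2=B(-1)^2+\frac{c_b}{b}(1-z_-)\ln\frac1r,\qquad \frac1{c_b}=\lambda\Gamma'(1+2b)-\Gamma(1+b)\Gamma'(1+b).$$

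*(iii) If $\mu>2b$, then $\eta$, $\eta_q$ and $D_s/D_L$ lie between positive constant multiples of $1/(\epsilon_-^{\gamma}+\delta)$.*

The function $B$ is defined by a scalar problem, equations (12)–(14) below. Solving (2) gives three limits of case (i). The last two columns use the published hard sphere values $a\approx0.312$ and $b\approx0.583$ [14].

| Regime | $t_\alpha B(z)^{1/b}$ | $\mu=1$ | $\mu=1/2$ |
|---|---|---|---|
| Liquid, $z\to-1$ | $(-\epsilon)^{-\gamma}$ | $(-\epsilon)^{-2.46}$ | $(-\epsilon)^{-2.46}$ |
| Critical, $z=0$ | $\delta^{-\mu(a+b)/[b(2a+\mu)]}$ | $\delta^{-0.95}$ | $\delta^{-0.68}$ |
| Glass, $z\to1$ | $\epsilon^{1/\mu-1/(2b)}/\delta$ | $\epsilon^{0.14}/\delta$ | $\epsilon^{1.14}/\delta$ |

For exponential defects, case (ii) occurs at $\lambda=\pi/4$. At $\epsilon=0$ it gives

$$\frac1{t_\alpha}\sim\frac{8a}{\pi(2\ln2-1)(1+2a)}\;\delta\ln\frac1\delta .$$

The proof first sets up a comparison principle and a scalar reduction (Sections 3.1 and 3.2). It then follows the correlator through the critical decay, the plateau and the final relaxation (3.3–3.7). Cases (ii) and (iii) are completed in 3.8 and 3.9. The letters $c,C$ denote positive constants independent of $\epsilon$ and $\delta$.

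### 3.1 Comparison Principle

Put $\Psi=\langle\psi\rangle$ and $\Phi=\langle\phi\rangle$. Equation (1) says that $\mathcal R[\psi]=0$, where

$$\mathcal R[u](\theta)=\frac\tau\theta+\langle m[u]\rangle-\Big(\frac1{\langle u\rangle}-\frac1\Phi\Big)^{-1}.$$

The basic identity is

$$\langle D\,e^{-xt}\rangle_\theta=(1+x\theta)^{-1}\langle D\rangle_{\theta/(1+x\theta)}.\tag{5}$$

It shows that multiplication by a CM function preserves the property "$\langle D\rangle\ge0$ on $(0,\theta]$". Write $u_ku_p-v_kv_p=(u_k-v_k)u_p+v_k(u_p-v_p)$. For bounded CM vectors $u,v$ we obtain

$$\langle u\rangle\ge\langle v\rangle\text{ on }(0,\theta]\quad\Longrightarrow\quad\langle m[u]\rangle_\theta\ge\langle m[v]\rangle_\theta .\tag{6}$$

We use the following facts from [15, Chs. 3, 6, 7]. A Bernstein function is a nonnegative function with CM derivative.

- If $N$ is Bernstein, then $e^{-N}$ is CM.
- A positive function on $(0,\infty)$ that extends holomorphically off the negative axis and preserves the upper half plane is Bernstein. Such functions are called complete Bernstein functions, and they form a convex cone.
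- Their reciprocals are exactly the nonzero Stieltjes functions. These are sums of a nonnegative constant and the Laplace transform of a CM function.

**Lemma 1.** *Equation (1) has a unique CM solution with $\psi(0)=1$. The function $\Psi$ is continuous in $(\epsilon,\delta)$, uniformly for bounded $\theta$, and is at most its value at $\delta=0$. At $\epsilon=\delta=0$ it decreases strictly to $f$.*

*Proof.* Iterate (1) starting from $\psi=1$. By the facts above, every iterate is CM with initial value 1. By (6), the means decrease with each iteration. They stay above $(1/\Phi+\theta/\tau)^{-1}$, which tends to 1 as $\theta\to0$. Helly's theorem therefore gives a solution. Each iterate increases with $\Phi$, which gives the comparison with $\delta=0$.

For the difference $D$ of two solutions, (1) and (5) give $|\hat D(s)|\le Cs^{-2}\sup_{s'\ge s}|\hat D(s')|$. So $\hat D$ vanishes for large $s$, and $D=0$.

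Uniqueness and Helly's theorem give pointwise continuity in the parameters. Monotonicity in $\theta$ makes it uniform for bounded $\theta$.

At $\epsilon=\delta=0$ all iterates have mean at least $f$, and $\psi(\infty)$ solves the equation in (A1). Hence $\psi(\infty)=f$. ∎

Call a bounded CM vector $u$ an *upper barrier* where $\mathcal R[u]<0$, and a *lower barrier* where $\mathcal R[u]>0$.

Let $\mathcal K$ be the class of scalar functions $G$ on $(0,\infty)$ for which $-G'$ is CM and $G^2$ is integrable at 0.

**Lemma 2.** *(a) If $u$ is an upper barrier on $[\theta_0,\theta_1]$ and $\langle u\rangle>\Psi$ on $(0,\theta_0]$, then $\langle u\rangle>\Psi$ on $(0,\theta_1]$. The reversed statement holds for lower barriers.*

*(b) Let $G_1,G_2\in\mathcal K$ satisfy $\langle G_1\rangle\ge\langle G_2\rangle$ on $(0,\theta]$, with equality at $\theta$. Then $Q[G_1](\theta)\ge Q[G_2](\theta)$. If one of the two is a positive multiple of $t^{-a}$ or of $-t^b$, equality forces $G_1=G_2$.*

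*Proof.* (a) At a first contact, in component $q$ say, $\mathcal R_q[u]=\langle m_q[u]-m_q[\psi]\rangle\ge0$ by (6). This is a contradiction. The other case is symmetric.

(b) Put $D=G_1-G_2$ and $S=G_1+G_2$, and write $-S'=\int e^{-xt}d\rho(x)$. Then $S(t)=S(1)+\int x^{-1}(e^{-xt}-e^{-x})\,d\rho(x)$. Since $\langle D\rangle_\theta=0$,

$$Q[G_1]-Q[G_2]=\lambda\langle DS\rangle_\theta=\lambda\int x^{-1}\langle De^{-xt}\rangle_\theta\,d\rho(x).$$

The integrand, read as a limit at $x=0$, is nonnegative by (5). In the power law case, $\rho$ dominates a measure with positive density. Equality then gives $\langle D\rangle=0$ on $(0,\theta)$, so $D=0$. ∎

By (b), a strict ordering $\langle G_1\rangle>\langle G_2\rangle$ on $(0,\theta_0]$ persists as long as $Q[G_1]<Q[G_2]$.

### 3.2 Reduction near the Plateau

Let $E=|\epsilon|+(\delta\theta)^\mu$. For $u=f+y$, Taylor expansion and the Cauchy–Schwarz inequality give

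$$\mathcal R[u]=\frac\tau\theta-L\langle y\rangle+\langle V[y,y]\rangle-\frac{\langle y\rangle^2}{(1-f)^3}+\epsilon\,\partial_\epsilon F(f)-(\delta\theta)^\mu H+O\big(\langle|y|^2\rangle^{3/2}\big)+o(E)\tag{7}$$

as $\langle|y|^2\rangle+E\to0$.

Fix $\kappa\in(0,1)$ with $a(2+\kappa)<1$. Fix $\nu>0$ so small that

$$\nu<\kappa\min(a,b),\qquad 3\nu<\min(b,1-b),\qquad 2a+12\nu<1 .$$

If $\mu\ne2b$, require also $\nu<|2b-\mu|$.

**Lemma 3.** *Every $G\in\mathcal K$ with $G(0)\le M$ has a bounded CM "lift" $u$ such that*

$$\mathcal R[u]=\frac\tau\theta+g\,\big\{Q[G]+\epsilon-(\delta\theta)^\mu\big\}+O\big(\langle|G|^{2+\kappa}\rangle\big)+o(E)\tag{8}$$

*as $\langle|G|^{2+\kappa}\rangle+E\to0$. Moreover,*

$$-CE\le\langle u\rangle-f-h\langle G\rangle\le C\big(\langle G^2\rangle+E\big).$$

*The estimates depend on $G$ only through $M$.*

*Proof.* The range of $L$ is $\ell^\perp$. By the normalizations of Section 2.3 we can therefore solve

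$$Lv_1=V[h,h]-\lambda g,\qquad Lv_2=\partial_\epsilon F(f)-g,\qquad Lv_3=H-g .$$

Add multiples of $h$ so that $v_1>h^2/(2f)$ and $v_3>0$. Define

$$U(x)=f+\frac{h^2}{2v_1}\big(e^{2v_1x/h}-1\big),\qquad u=U(G)\exp\Big[\frac{\epsilon v_2}{f}-\frac{v_3(\delta t)^\mu}{f\,\Gamma(1+\mu)}\Big].$$

Both factors of $u$ are CM, and $U(x)\ge f+hx$.

Put $E_t=|\epsilon|+(\delta t)^\mu$. For $G\le M$, the deviation $y=u-f$ satisfies $y-hG=O(\min(|G|,G^2)+E_t)$ and

$$y=hG+v_1G^2+\epsilon v_2-\frac{v_3(\delta t)^\mu}{\Gamma(1+\mu)}+O\big(|G|^{2+\kappa}+|G|E_t+E_t^2\big).$$

These estimates give the bounds on $\langle u\rangle$. Inserting them in (7) gives (8). ∎

We call $G$ a barrier when its lift is one.

**Lemma 4.** *Consider a sequence of solutions, and scales with $r_n\to0$, $r_n^2t_n\to\infty$, $\epsilon_n/r_n^2\to z$ and $(\delta_nt_n)^\mu/r_n^2\to\Delta$. Put $y_n(t)=[\psi(t_nt)-f]/r_n$. Suppose that $\langle y_n\rangle_\theta\le C\theta^{-a}$ for $\theta\le1$, and that $\langle y_n\rangle_{\theta_1}\ge-C$ for one fixed $\theta_1\le1$. Then a subsequence converges, together with its means, locally uniformly to $hG$, where $G\in\mathcal K$ and $Q[G]=\Delta\theta^\mu-z$.*

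*Proof.* Each $y_n$ is convex and decreasing. Jensen's inequality gives $y_n(t)\le Ct^{-a}$ for $t\le1$. Splitting the mean at $t=\theta_1$ then bounds $y_n(\theta_1)$ below. By convexity, $|y_n(t)|\le C(t^{-a}+t)$ for all $t$.

A subsequence therefore converges. Its first and second Laplace moments converge too, because $2a<1$. At order $r_n$, (7) puts the limit in the kernel of $L$. At order $r_n^2$, the scalar product of (7) with $\ell$ gives the equation for $G$. ∎

Lower barriers will be started with the following observation. Suppose that the limit of a rescaled barrier has mean strictly below $\langle G\rangle$ on $(0,\theta_0]$, and that its initial value is below $G(0+)$. Then the ordering holds on all of $(0,\theta_0]$ for large $n$. Near $\theta=0$ this follows because the means are decreasing.

The next lemma evaluates $Q$ on perturbed power laws. Write $\bar x=\max(x,1/x)$.

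**Lemma 5.** *Let $\sigma=b$ or $\sigma=-a$. Let $Z>0$ satisfy $tZ'/Z=\sigma+\omega(t)$ with $|\omega|\le3\nu$. If $|\omega(\theta x)|\le w\bar x^{3\nu}$ for all $x>0$, then*

$$Q[Z](\theta)=Z(\theta)^2\Big\{\int_0^\infty j_\sigma(x)\,\omega(\theta x)\frac{dx}x+O(w^2)\Big\}.$$

*Here $j_b>0$, $j_{-a}<0$, and $\int_0^\infty j_b\,dx/x=2/c_b$.*

*Proof.* Write $Z(\theta x)=Z(\theta)x^\sigma e^{J(x)}$, where $J(x)=\int_1^x\omega(\theta y)\,dy/y$. Linearizing $e^{J}$ and $e^{2J}$ costs at most $2w^2\bar x^{12\nu}\ln^2x$, which is integrable against the relevant weights.

The term of order zero vanishes. The linear term is $-\int j_\sigma'J\,dx$, where

$$j_\sigma(x)=2\int_x^\infty e^{-y}\big[\lambda y^{2\sigma}-\Gamma(1+\sigma)y^\sigma\big]dy .$$

This integrand has total integral zero and changes sign once, which gives the signs of $j_\sigma$. Integration by parts gives the formula. The same integration with $J=\ln x$ gives $2/c_b$. ∎

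For $T\in(1,\infty]$ define

$$P_\pm=t^{-a}(1+t^{-\nu})^{\mp1},\qquad N_\pm^T=t^b\Big[\frac{1+t^{-\nu}}{1+(t/T)^\nu}\Big]^{\pm1}.$$

The functions $P_+=t^{\nu-a}/(1+t^\nu)$ and $P_-=t^{-a}+t^{-a-\nu}$ are CM. The functions $N_\pm^T$ are Bernstein, because in the upper half plane their argument lies between $(b-2\nu)\arg t$ and $(b+2\nu)\arg t$.

In each case $\omega$ has a fixed sign, and on $[\theta,2\theta]$ it is comparable to the value of $w$ given below. Lemma 5 therefore gives, whenever $w$ is small,

$$\mp Q[P_\pm]\ge c\,w\,\theta^{-2a},\qquad w=\theta^{-\nu},\tag{9}$$

$$\mp Q[N_\pm^T]\ge c\,w\,\theta^{2b},\qquad w=\theta^{-\nu}+(\theta/T)^\nu.\tag{10}$$

Shifting the time origin in $P_\pm$, or adding a multiple of $e^{-t}$, changes $P_\pm$ and $P_\pm^2$ by integrable functions. This changes $Q$ by $O(1/\theta)$, so (9) still holds for large $\theta$.

### 3.3 Critical Decay: Proof of Theorem 1

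Set $\epsilon=\delta=0$.

*Upper bound.* Take $G=MP_+(1+t/t_1)$, with $M$ so large that $f+hMP_+(2)>1$. By (8) and (9), $G$ is an upper barrier for $\theta\ge x_0t_1$, with $x_0$ independent of $t_1\ge1$.

By Jensen's inequality, its lift has mean above 1 for $\theta\le t_1$. On $[t_1,x_0t_1]$ the mean is at least $f+hMP_+(1+x_0)$, which exceeds $\Psi(t_1)$ once $t_1$ is large. Lemma 2 gives $\Psi-f\le C\theta^{-a}$.

*Lower bound.* Fix $K\ge1$. By (8) and (9),

$$\varrho P_-(K+t/t_1)\ \text{ is a lower barrier for }\theta\ge x_0(K)\,t_1,\tag{11}$$

uniformly in $t_1>0$ and $0<\varrho\le1$. The uniformity holds because $\tau/\theta$ has the favourable sign.

Take $K=t_1=1$ and $\varrho$ small. Since $\Psi(x_0)>f$, Lemma 2 applies and gives $\Psi-f\ge c\,\theta^{-a}$ for large $\theta$.

*Existence of the limit.* Let

$$A=\limsup_{\theta\to\infty}\max_q\frac{\Psi_q-f_q}{h_q\langle t^{-a}\rangle_\theta}\in(0,\infty),$$

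and choose times $t_n\to\infty$ along which it is attained. Lemma 4 with $r_n=t_n^{-a}$ gives a limit with $Q[G]=0$ and $\langle G\rangle\le\langle At^{-a}\rangle$, with equality at $\theta=1$. By Lemma 2(b), $G=At^{-a}$.

Given $A'<A$, choose $K$ with $A'(1+K^{-\nu})<A$. For one sufficiently large $n$, the lift of $r_nA'P_-(K+t/t_n)$ has mean below $\Psi$ up to $x_0(K)t_n$. By (11) it stays below for all $\theta$.

Hence $\Psi-f\sim hA\langle t^{-a}\rangle$. Karamata's Tauberian theorem for monotone functions [16] gives $\psi-f\sim hAt^{-a}$, so $t_0=A^{1/a}$. ∎

### 3.4 Passage through the Plateau

From now on $t_0=1$, and $\Psi^c$ denotes the critical solution. It suffices to consider sequences $(\epsilon_n,\delta_n)\to0$ along which $z_n$ converges. We drop the index $n$, and $z$ denotes the limit.

By (2), $t_*\to\infty$, $r\to0$ and $r^2t_*\to\infty$. Also $E\le2r^2$ for $\theta\le t_*$.

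Let $C_0=2/\sqrt{1-\lambda}$. For any $P$,

$$Q[P\pm C_0r]=Q[P]\mp2(1-\lambda)C_0r\langle P\rangle-4r^2 .$$

*Upper bound.* Fix $A'>1$ and put $P=A'P_+(1+t)+Ke^{-t}$. By Theorem 1, a large $K$ gives $f+h\langle P\rangle>\Psi^c$ for all $\theta\ge0$.

By (8) and (9), $P+C_0r$ is an upper barrier on $[\theta_0,t_*]$, with $\theta_0$ fixed. Lemma 1 supplies the ordering on $(0,\theta_0]$ for large $n$. In particular, $\Psi(t_*\theta)-f\le Cr\theta^{-a}$ for $\theta\le1$.

*Lower bound for $z<1$.* Fix $A'\in(1/2,1)$ and put $P=A'P_-(K+t)$. For large $K$, its lift at the critical point has mean below $\Psi^c$ for all $\theta\ge0$.

While $\langle P\rangle\ge C_0r$, we have $Q[P-C_0r]\ge Q[P]+4r^2$. So $P-C_0r$ is a lower barrier on $[\theta_0,cr^{-1/a}]$, and Lemma 1 again supplies the initial ordering. The ratio $r^{-1/a}/t_*$ is at most 1 and has a positive limit.

*Lower bound for $z=1$.* The constant $r/2$ has $Q\ge-r^2/8$. It is therefore a lower barrier whenever $(\theta/t_*)^\mu\le1/2$. Its lift starts below $\Psi(0)=1$.

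Lemma 4 now applies, with scales $r$ and $t_*$. Letting $A'\to1$, we find that every limit $G$ satisfies

$$Q[G]=(1-z_-)\theta^\mu-z,\tag{12}$$

$$\langle G\rangle_\theta\sim\sqrt{1-z_+}\,\langle t^{-a}\rangle_\theta\ \text{ as }\theta\to0\quad(z<1),\qquad G(0+)=(1-\lambda)^{-1/2}\quad(z=1).\tag{13}$$

For $z=1$ the barriers give $1/2\le G(0+)\le C_0$, and (12) then fixes the value.

*Uniqueness.* Let $G_1,G_2\in\mathcal K$ solve (12) and (13). Put $\tilde G(t)=\xi G_2(\varsigma t)$ with $\varsigma<1$. Choose $\xi$ so close to 1 that $\xi\varsigma^{-a}>1$ and $\xi^2\varsigma^\mu<1$, with $\xi>1$ if $z>0$ and $\xi<1$ otherwise.

Then $\langle\tilde G\rangle>\langle G_1\rangle$ near 0, and $Q[\tilde G]<Q[G_1]$ everywhere. By Lemma 2(b) the ordering is global. Let $\varsigma\to1$ and exchange the roles to get $G_1=G_2$.

Every $z\in[-1,1]$ is the limit of some admissible sequence. Hence (12)–(13) has exactly one solution $G_z\in\mathcal K$, and $[\psi(t_*t)-f]/r\to hG_z(t)$.

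### 3.5 The von Schweidler Amplitude

**Lemma 6.** *Put $\beta(\theta)=-\langle G_z\rangle_\theta/\langle t^b\rangle_\theta$. If $\mu<2b$ or $z=-1$, the limit*

$$B(z)=\lim_{\theta\to\infty}\beta(\theta)\tag{14}$$

*exists in $(0,\infty)$. If $\mu=2b$ and $z>-1$, then $\beta\to\infty$.*

*Proof.* A finite limit of $G_z$ at infinity would give $\lim Q[G_z]\le0$, contrary to (12). So $G_z\to-\infty$, and for some $K$ we have $\langle G_z\rangle<\langle Kt^{-a}\rangle-2$ everywhere.

Uniformly in $B'>0$,

$$Q[Kt^{-a}-1-B't^b]=-(1-\lambda)\big(1+2B'\langle t^b\rangle\big)+O(\theta^{-a})(1+B'\theta^b).$$

Beyond a fixed $\theta_0$ this is negative, while $Q[G_z]$ is positive. Choose $B'$ with $B'\langle t^b\rangle_{\theta_0}<1$. Lemma 2(b) gives $\underline B:=\liminf\beta>0$.

If $\underline B$ is finite, attain it along $\theta_n\to\infty$ and put $G_n(t)=\theta_n^{-b}G_z(\theta_nt)$. The compactness argument of Lemma 4 gives a limit $G$ with $\langle G\rangle\le\langle-\underline Bt^b\rangle$ and equality at $\theta=1$. By Lemma 2(b), $Q[G](1)\le0$.

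When $\mu=2b$ and $z>-1$, (12) gives $Q[G](1)=1-z_->0$. So $\underline B=\infty$ in that case.

Now let $\mu<2b$ or $z=-1$. By (10), $Q[-B'(1+N_-^\infty)]>Q[G_z]$ beyond a $\theta_0$ that is independent of $B'\ge1$. A large $B'$ gives the initial ordering, so $\underline B<\infty$. The limit $G$ has $Q[G]=0$, hence $G=-\underline Bt^b$.

Given $B'>\underline B$, choose $K$ with $K+B'N_-^\infty\ge1+\underline Bt^b$. By (10), $Q[-K-B'N_-^\infty]>Q[G_n]$ beyond a $\theta_0$ that is independent of $n$. For one large $n$, the mean of $-K-B'N_-^\infty$ is below $\langle G_n\rangle$ on $(0,\theta_0]$, and hence everywhere. Thus $\limsup\beta\le B'$. ∎

### 3.6 Matching to the Final Relaxation

Let $\mu<2b$. In this subsection, and in 3.8 and 3.9, the variables $t$ and $\theta$ are measured in units of $t_*$.

Put $T=r^{-1/b}$ and choose $0<B_+<B(z)<B_-$. Define

$$G^+=r\big[K(t+r^{1/a})^{-a}-B_+N_+^T\big],\qquad G^-=-r\big[K+B_-N_-^T\big].\tag{15}$$

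Both lie in $\mathcal K$, and both are at most $K$ at $t=0$.

Divide (8) by $r^2$ and take $1\le\theta\le T$. The main term is $gB_\pm^2Q[N_\pm^T]$, which is controlled by (10). The other terms are as follows.

- Terms of $Q$ containing $K$ are $O(\theta^b)$.
- The bare term and the terms in $\epsilon$ and $\delta$ are $O(\theta^\mu)$.
- The remainder is $O\big(\theta^{2b}(\theta/T)^{b\kappa}\big)$.

Also $E\le r^2(1+T^\mu)\to0$, so $\delta t_*T\to0$.

By the choice of $\nu$, each listed term is negligible against $w\theta^{2b}$ when $\theta$ is large and $\theta/T$ is small. Thus $G^+$ is an upper barrier and $G^-$ a lower barrier on $[\theta_0,cT]$, with $\theta_0$ and $c$ independent of $n$.

It remains to check the initial ordering. By (13) and (14), a large $K$ gives

$$\langle-K-B_-N_-^\infty\rangle+1<\langle G_z\rangle<\langle Kt^{-a}-B_+N_+^\infty\rangle\quad\text{for all }\theta .$$

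Convergence to $G_z$ then orders $G^-$ on $(0,\theta_0]$ and $G^+$ on $[1,\theta_0]$. For $\theta\le1$,

$$\Psi-f\le\min(1,Cr\theta^{-a})\le C'r(\theta+r^{1/a})^{-a}.$$

By Jensen's inequality, this orders $G^+$ on $(0,1]$ too, provided $K$ was chosen large enough.

Lemma 2 now traps $\Psi$ between the two lifts up to $cT$. On the scale $T$, the lifts converge to

$$U\big(-B_\pm t^b(1+t^\nu)^{\mp1}\big).$$

The numbers $B_\pm$ may be taken arbitrarily close to $B(z)$. Return to the original time unit and put $t_\alpha=t_*[rB(z)]^{-1/b}$. Every Helly limit $\chi$ of $\psi(t_\alpha t)$ then satisfies the initial condition in (3). It also satisfies the equation in (3), because $t_\alpha\to\infty$ and $\delta t_\alpha\to0$.

### 3.7 The Transport Integrals

*Uniqueness in (3).* Let $\chi$ and $\chi^*$ be CM solutions, and put $\tilde\chi(t)=\chi^*(\varsigma t)$ with $\varsigma>1$. Then $\langle\chi\rangle>\langle\tilde\chi\rangle$ near 0.

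At a first contact, in component $q$, (3) requires $\langle F_q(\chi)-F_q(\tilde\chi)\rangle=0$. All terms in the decomposition used for (6) are nonnegative. By (5), a term $V_{qkp}\langle(\chi_k-\tilde\chi_k)\chi_p\rangle$ with $V_{qkp}>0$ is strictly positive, since $\chi_p$ is not constant.

So there is no contact. Letting $\varsigma\to1$ and exchanging the roles gives $\chi=\chi^*$. Hence $\psi(t_\alpha t)\to\chi(t)$.

*Control of the tail.* The limit $\chi(\infty)$ solves the equation in (A1) and differs from $f$, so it is 0.

Choose a matrix $\mathsf W$ that is entrywise larger than $F'(0)$ and has spectral radius below 1. For a large fixed $C$ and all large $n$, $\psi(t)$ is small for $t\ge Ct_\alpha$. There $m(t)\le\mathsf W\psi(t)$. Hence, for $s>0$,

$$\hat\psi\le\tau+\hat m\le Ct_\alpha+\mathsf W\hat\psi .$$

Since $(1-\mathsf W)^{-1}$ has nonnegative entries, $\hat\psi\le Ct_\alpha$.

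The function $1/\hat\phi$ is concave. Its derivative is thus at most $\int x\varphi\,dx/(\int\varphi\,dx)^2$ when $\delta>0$, and it equals 1 when $\delta=0$. Differentiating (1) gives

$$-\hat\psi'\le C\hat\psi^2-\hat m'\le Ct_\alpha^2+\mathsf W(-\hat\psi').$$

Letting $s\to0$ yields $\int t\psi\,dt\le Ct_\alpha^2$.

The tails of $\int\psi(t_\alpha t)\,dt$ are therefore uniformly small. So $\hat\psi_q(0)\sim I_qt_\alpha$ and $\hat m_0(0)\sim I_0t_\alpha$, with finite positive constants. Since $\delta t_\alpha\to0$, the identity of Section 2.2 gives $\eta_q\sim D_s/D_L$.

We have shown that $\hat\psi_q(0)r^{1/b}/t_*\to I_qB(z)^{-1/b}$ along every sequence with $z_n\to z$. A diagonal argument shows that $B$ is continuous. We may therefore replace $B(z)$ by $B(z_n)$, which proves (4).

At $z=-1$, the problem (12)–(13) does not involve $\mu$. On the line $\delta=0$ the model does not involve $\mu$ either, so we may choose any $\mu<2b$. This completes (i).

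### 3.8 The Marginal Case

Let $\mu=2b$. Put $\Delta=(\delta t_*)^\mu/r^2=1-(z_n)_-$ and $T=(r\mathcal B)^{-1/b}$. Then

$$\mathcal B^2\sim B(-1)^2+c_b\Delta\ln T,\qquad(\delta t_*T)^\mu=\Delta/\mathcal B^2\to0 .$$

Fix $\zeta\in(0,1)$. In (15), replace the constants $B_\pm$ by functions $\Lambda_\pm>0$, where

$$\Lambda_\pm(t)^2=B_\pm^2+(1\mp\zeta)\frac{c_b\Delta}{\nu}\ln\big[1+(t/t_\pm)^\nu\big],\qquad t_-=1,\quad t_+\ge1 .$$

In the upper half plane, $0\le\arg\Lambda_\pm\le\frac\nu2\arg t$. So $\Lambda_\pm N_\pm^T$ is still Bernstein. The function $\omega$ of Lemma 5 gains the term

$$\omega_1=\frac{(1\mp\zeta)c_b\Delta}{2\Lambda_\pm^2\,[1+(t/t_\pm)^{-\nu}]}\le\min\Big(\frac\nu2,\frac{c_b\Delta}{B_\pm^2}\Big).$$

Suppose that $w$, as defined in (10), and $\Delta/B_\pm^2$ are small. Then $\Lambda_\pm(\theta x)/\Lambda_\pm(\theta)$ is close to 1 for fixed $x$, and it lies between $\bar x^{-\nu/2}$ and $\bar x^{\nu/2}$ for all $x$.

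By dominated convergence, the contribution of $\omega_1$ to the integral in Lemma 5 is at most $(1-\zeta+o(1))\Delta/\Lambda_+^2$ for the upper barrier. For the lower barrier it equals $(1+\zeta+o(1))\Delta/\Lambda_-^2$. The error in Lemma 5 is $O(w^2+\Delta^2/\Lambda_\pm^4)$. Therefore, uniformly in $t_+$,

$$\mp\big(Q[\Lambda_\pm N_\pm^T]-\Delta\theta^{2b}\big)\ge c\,w\Lambda_\pm^2\theta^{2b}+\tfrac12\zeta\Delta\theta^{2b}.$$

The last term absorbs the defect part of $o(E)$ in (8). The first term absorbs everything else as in 3.6, because $r\Lambda_\pm\theta^b\le C(\theta/T)^b$ for $\theta\le T$. So we again have barriers on $[\theta_0,cT]$.

The initial ordering is arranged as follows.

- *If $z=-1$.* Here $\Delta\to0$. Take $B_\pm^2=(1\mp\zeta)B(-1)^2$ and $t_+=1$, and argue as in 3.6.
- *If $z>-1$, upper barrier.* Fix $B_+$ so large that $\Delta/B_+^2$ is small. Since $\beta\to\infty$, we can choose $K$ as in 3.6. This fixes $\theta_0$. Then take $t_+$ so large that the logarithm does not disturb the ordering on $(0,\theta_0]$.
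- *If $z>-1$, lower barrier.* Take $K=B_-$, which makes $\theta_0$ independent of large $B_-$. Then choose $B_-$ large, with $B_->-\langle G_z\rangle_{\theta_0}$.

In all cases $\Lambda_\pm(Tt)^2/\mathcal B^2\to1\mp\zeta$. Letting $\zeta\to0$ gives (3) with $t_\alpha=t_*T$. The uniqueness and tail arguments of 3.7 then prove (ii).

### 3.9 Relaxation at the Defect Rate

Let $\mu>2b$.

*Upper bounds.* We have $\hat\psi(0)\le\hat\phi(0)\le C/\delta$. For $\epsilon<0$, Lemma 1 and the result on the line $\delta=0$ give $\hat\psi(0)\le C|\epsilon|^{-\gamma}$. The kernels satisfy $m_q\le C\sum_k\psi_k$, and so does $m_0$. This proves the upper bounds in (iii).

*Lower bounds.* Put $r'=K\max\{r,(\delta t_*)^b\}$ with $K\ge1$, and $T=r'^{-1/b}$. Then $r'\to0$ and

$$E/r'^2\le1+\theta^{2b}(\theta/T)^{\mu-2b}.$$

Since $\nu<\mu-2b$, the estimates of 3.6 show that $-r'(1+N_-^T)$ is a lower barrier on $[\theta_0,cT]$, with $\theta_0$ independent of $K$. By 3.4, a large $K$ gives the initial ordering.

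Hence $\Psi\ge c$ at the unscaled time $\theta_2=ct_*T$. Chebyshev's inequality for monotone functions gives $\langle\psi_k\psi_p\rangle\ge\Psi_k\Psi_p$. So $\hat\psi_q(0)$, $\hat m_q(0)$ and $\hat m_0(0)$ are all at least

$$c\,\theta_2\ge c'\min\{t_*r^{-1/b},\,1/\delta\}.$$

There are two cases.

- If $\epsilon<-r^2/2$, then $t_*r^{-1/b}=r^{-2\gamma}\ge c|\epsilon|^{-\gamma}$.
- Otherwise $(\delta t_*)^\mu\ge r^2/2$, so $t_*r^{-1/b}\ge c\,r^{2/\mu-1/b}/\delta\ge c/\delta$.

This proves (iii) and completes the proof of Theorem 2. ∎

## 4 Discussion

Reference [5] computed the transport coefficients along one fitted curve $\delta(\epsilon)$. Theorem 2 gives their behaviour on a full neighbourhood of the transition, so it applies to any such curve in that neighbourhood. It has three physical consequences.

First, the exponent on the liquid side is $\gamma>3/2$ for every model satisfying our assumptions. Within this class, a fitted value such as 1.1 can only be an effective exponent.

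Second, for $\mu\le2b$ we have $\delta t_\alpha\to0$, even on the glass side. The structure relaxes while almost all of the defect correlation is still intact. The published hard sphere exponents fall in this regime for every $\mu\le1$. For $\mu<2b$, the viscosity at the critical density is a fractional power of the defect lifetime, and that power measures the stretching exponent $\mu$.

Third, in the same regime the shape $\chi$ of the final relaxation does not depend on the path of approach, and $q^2D_L(q)\,\eta\to I_0/I_q$. Viscosity and collective diffusion thus stay coupled to each other, although both decouple from the defect rate.

The theorems concern the overdamped equations on a finite grid, with nonnegative vertices and $1/2<\lambda<1$. Standard MCT vertices are nonnegative. The defect vertices of [5] need not be, and their sign must be checked for a given parameter set. For hard spheres, (A1)–(A3) rest on published numerical work [14]. In case (iii) we have determined the order of the coefficients but not their amplitude. Inertia destroys complete monotonicity, so the underdamped equations would need a different argument.
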